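\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Ternary Reed--Muller glue and an extremal\\ $3$-modular lattice of dimension $54$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Barnes--Wall lattices are glued from binary Reed--Muller codes along the
Gaussian prime $1+i$. The analogous construction at the Eisenstein prime
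$\sqrt{-3}$ gives two lattices of complex rank $27$ whose quotient is a
$14$-dimensional symplectic space over $\F_3$. Using the field $\F_{27}$, we
write down a Lagrangian subspace that misses the class of every short vector.
Its preimage is a unimodular Eisenstein lattice of rank $27$ and minimum $5$,
and hence an extremal even $3$-modular lattice of dimension $54$. To our
knowledge this is the first extremal lattice of minimum $10$ at any of the
levels $1$, $2$ and $3$. The proof uses no machine computation. The Clifford
group reduces it to counting the zeros of a quadratic polynomial on $\F_3^3$
and to the fact that $-1$ is not a square in $\F_{27}$.
\end{abstract}

\section{Introduction}
A Barnes--Wall lattice is assembled from an orthogonal frame and a chain of
binary Reed--Muller codes, one code for each power of the ramified prime $1+i$
\cite{BW,Forney}. The distances of the codes bound the minimum. The lattice is
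also invariant under a Clifford group \cite{BRW}, which moves the frame, so a
given vector may be estimated in whichever frame suits it best.

We use both features at the prime $3$. Put
\[
 \omega=e^{2\pi i/3},\qquad \E=\Z[\omega],\qquad
 \theta=\omega-\bar\omega=\sqrt{-3}.
\]
The ternary Reed--Muller codes of length $27$ give two Clifford-invariant
$\E$-lattices $N\subset M$ with $M/N\cong\F_3^{14}$. Every Lagrangian subspace
of $M/N$ lifts to a unimodular Hermitian lattice. The problem is to choose one
that meets no class containing a vector of Hermitian norm $3$ or $4$.

An even positive-definite lattice $L$ is \emph{$3$-modular} if
$L\cong\sqrt3\,L^\#$, where $L^\#$ is the dual lattice. Quebbemann \cite{Q95}
proved that such a lattice satisfies
\begin{equation}\label{eq:bound}
 \min L\le 2+2\lfloor\dim L/12\rfloor ,
\end{equation}
and $L$ is \emph{extremal} when equality holds. Following Teixeira
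\cite{Teixeira}, we call a full-rank sublattice isometric to $A_2(s)^m$ a
\emph{frame}. Here $A_2(s)$ is the hexagonal lattice of minimum $2s$.

\begin{theorem}\label{thm:main}
There is a positive-definite unimodular Hermitian $\E$-lattice of rank $27$
and minimum $5$. With the trace form it is an even $3$-modular lattice $L$
satisfying
\[
 \dim L=54,\qquad \det L=3^{27},\qquad \min L=10 .
\]
Thus $L$ is extremal. It contains an $A_2(9)^{27}$-frame whose stabilizer is
doubly transitive on the $27$ blocks.
\end{theorem}

The existence problem for extremal lattices is surveyed in \cite{SSP} and
tabulated in \cite{Table}. At level $3$, the only published examples above
dimension $34$ that we know of are the lattice of Bachoc and Nebe in dimension
$40$ and the lattice of Nebe in dimension $64$, both from 1998.
Theorem~\ref{thm:main} supplies the value of the minimum that lies between
them:
\[
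\begin{array}{c|cccccc}
 \text{dimensions}&2\text{--}10&12\text{--}22&24\text{--}34&36\text{--}46&
   48\text{--}58&60\text{--}70\\\hline
 \text{extremal minimum}&2&4&6&8&10&12\\
 \text{an example in dimension}&2&12&24&40&\mathbf{54}&64\\
 \text{source}&A_2&K_{12}&\text{\cite{Nebe98}}&\text{\cite{BN}}&
   \text{Theorem \ref{thm:main}}&\text{\cite{Nebe98}}
\end{array}
\]
We know of no extremal lattice of minimum $10$ at level $1$ or $2$ either. The
largest known extremal even unimodular lattices are those of Sakamoto in
dimension $88$, and they have minimum $8$ \cite{Sakamoto}. For recent
nonexistence results at higher levels, see \cite{KT}.

Enumeration is far from reaching this dimension. Unimodular Eisenstein
lattices were classified through rank $12$ by Feit \cite{Feit}, and the
classification was later carried to rank $15$ \cite{AS}. Random search is not
promising either, since the usual volume heuristic predicts about $14{,}000$
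vectors of norm $8$ in an even lattice of dimension $54$ and determinant
$3^{27}$. Teixeira \cite{Teixeira} obtained extremal strongly $6$-modular
lattices in dimensions $20$ and $28$ by fixing a transitive $A_2$-frame and
gluing over a ramified chain ring. We follow that plan with the ring
$\E/\theta^4\E$, but we bound the minimum by changing the frame.

Several other ingredients have earlier sources. Lattices built from chains of
ternary codes appear in \cite{KP}, and lattices in Weil representations in
\cite{Ward,Gross}. Choosing glue so as to avoid short vectors is the idea behind
\cite{Q84,Griess,Nebe12}. Our coordinates on $M/N$ are those of the
Freudenthal construction for symmetric $3\times3$ matrices; see
\cite{Krutelevich}. The closest earlier lattice is Elkies' Mordell--Weil
lattice of dimension $54$ \cite{CS,Leterrier}. It suggested the construction,
but it is not similar to an even $3$-modular lattice. The new steps are the
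description of the short classes of $M/N$ and the choice of a Lagrangian
subspace avoiding them.

The lattice is defined in Section~\ref{sec:glue} and shown to be $3$-modular
in Section~\ref{sec:duality}. Section~\ref{sec:support} estimates norms in a
single frame, Section~\ref{sec:clifford} computes the changes of frame, and
Section~\ref{sec:minimum} combines the two. Section~\ref{sec:elkies} gives the
kissing number and the comparison with Elkies' lattice.

\section{The ternary Reed--Muller glue}\label{sec:glue}
Let $K=\Q(\omega)$. Let $\nu$ be the $\theta$-adic valuation, normalized by
$\nu(\theta)=1$, and let $\OO\subset K$ be its valuation ring. Then
$\OO\cap\E[1/3]=\E$, and complex conjugation is trivial on
$\OO/\theta\OO=\F_3$. We work with functions on $X=\F_3^3$ and the Hermitian
form
\[
 h(f,g)=\sum_{p\in X}f(p)\overline{g(p)},\qquad f,g\in K^X .
\]

Let $t_i:X\to\{0,1,-1\}\subset\Z$ be the lift of the $i$th coordinate, so that
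$t_i^3=t_i$. For $a\in\{0,1,2\}^3$ put $t^a=t_1^{a_1}t_2^{a_2}t_3^{a_3}$ and
$|a|=a_1+a_2+a_3$. The matrix of values of $1,t,t^2$ at $0,1,-1$ has
determinant $\pm2$. Hence the $27$ monomials $t^a$ form an $\OO$-basis of
$\OO^X$. For $f=\sum_ac_at^a$ define
\[
 \rho(f)=\min_a\bigl(2\nu(c_a)-|a|\bigr).
\]
The relation $t_i^3=t_i$ only lowers degrees, so $\rho(fg)\ge\rho(f)+\rho(g)$.
Set
\begin{equation}\label{eq:MN}
 M=\{f\in\E[1/3]^X:\rho(f)\ge-4\},\qquad
 N=\{f\in\E[1/3]^X:\rho(f)\ge-3\}.
\end{equation}
These are $\E$-lattices, since
$3\E^X\subset N\subset M\subset\frac13\E^X$. The $\OO$-span of $M$ has the
basis
\begin{equation}\label{eq:basis}
 e_a=\theta^{\lceil|a|/2\rceil-2}\,t^a\in M .
\end{equation}
We have $\rho(e_a)=-4$ for even $|a|$ and $\rho(e_a)=-3$ for odd $|a|$.

Let $W$ be the even-degree subring of
$\F_3[x_1,x_2,x_3]/(x_1^3,x_2^3,x_3^3)$. It has dimension $1+6+6+1=14$. On the
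ring $\{f\in K^X:\rho(f)\ge0\}$ define
\[
 \sigma\Bigl(\sum_ac_at^a\Bigr)
 =\sum_{|a|\text{ even}}\bigl(\theta^{-|a|/2}c_a\bmod\theta\bigr)x^a\in W .
\]
This map retains exactly the terms with $\rho=0$. It is a ring homomorphism,
because each use of $t_i^3=t_i$ raises $\rho$ by two, in agreement with
$x_i^3=0$. The \emph{class} of $f\in M$ is
\[
 [f]=\sigma(\theta^2f).
\]
Thus $[e_a]=x^a$ for even $|a|$ and $[e_a]=0$ for odd $|a|$, and taking classes
identifies $M/N$ with $W$.

It is convenient to write elements of $W$ in terms of matrices. Put
$m=x_1^2x_2^2x_3^2$. For symmetric $3\times3$ matrices $A,B$ over $\F_3$ put
\[
 A(x)=\sum_iA_{ii}x_i^2+2\sum_{i<j}A_{ij}x_ix_j,\qquad
 B^\vee=\sum_{i\le j}B_{ij}\,\frac{m}{x_ix_j},
\]
where the fraction denotes the monomial with lowered exponents. Every element
of $W$ is uniquely of the form
\[
 (\alpha,A,B,\beta):=\alpha+A(x)+B^\vee+\beta m,\qquad\alpha,\beta\in\F_3 .
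\]
Write $\adj S$ for the adjugate of a symmetric matrix $S$, and put
$S\times A=\adj(S+A)-\adj S-\adj A$. Then
\begin{equation}\label{eq:products}
 A(x)B^\vee=\tr(AB)\,m,\qquad
 \tfrac12S(x)^2=(\adj S)^\vee,\qquad
 S(x)A(x)=(S\times A)^\vee .
\end{equation}
The first identity is immediate. For the second, the coefficients of
$x_2^2x_3^2$ and $x_1^2x_2x_3$ on the left are $S_{22}S_{33}+2S_{23}^2$ and
$2S_{11}S_{23}+4S_{12}S_{13}$. In $\F_3$ these are $(\adj S)_{11}$ and
$(\adj S)_{23}$, and the other coefficients follow by symmetry. The third
identity is the polarization of the second.

We now choose the glue. Write $\F_{27}=\F_3(\xi)$ with $\xi^3-\xi^2+1=0$. For
$y\in\F_{27}$ put $y_i=y^{3^i}$, with indices modulo $3$, so that $y_3=y$.
The coefficients of the cubic give $\Tr(\xi^2)=1$ and $\Tr(\xi_i\xi_j)=0$ for
$i\ne j$. Hence $P=(\xi_{i+j})_{1\le i,j\le3}$ satisfies $P^tP=I$. For
$\lambda,\kappa\in\F_{27}$ put
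\begin{equation}\label{eq:AB}
 A_\lambda=P^t\begin{pmatrix}\lambda_1&0&0\\0&\lambda_2&0\\0&0&\lambda_3\end{pmatrix}P,
 \qquad
 B_\kappa=P^t\begin{pmatrix}0&\kappa_3&\kappa_2\\\kappa_3&0&\kappa_1\\\kappa_2&\kappa_1&0\end{pmatrix}P .
\end{equation}
Applying the Frobenius map to an entry of either product only shifts the
summation indices, so both matrices have entries in $\F_3$. Since
$P^t=P^{-1}$,
\begin{equation}\label{eq:ABfacts}
 \det A_\lambda=\lambda^{13},\qquad
 \det B_\kappa=-\kappa^{13},\qquad
 \tr(A_\lambda B_\kappa)=0 .
\end{equation}
Define
\begin{equation}\label{eq:L}
 U=\{(\alpha,A_\lambda,B_\kappa,\alpha):\alpha\in\F_3,\ \lambda,\kappa\in\F_{27}\},
 \qquad
 L=\{f\in M:[f]\in U\}.
\end{equation}
The subspace $U\subset W$ has dimension $7$.

\section{Hermitian duality and the frame}\label{sec:duality}
The Hermitian form induces a symplectic form on $W$.

\begin{lemma}\label{lem:pairing}
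Let $f,g\in M$ have classes $(\alpha,A,B,\beta)$ and $(\alpha',A',B',\beta')$.
Then $\theta h(f,g)\in\E$, and
\[
 \theta h(f,g)\equiv\alpha\beta'-\tr(AB')+\tr(BA')-\beta\alpha'\pmod\theta .
\]
\end{lemma}
\begin{proof}
Since $h(f,g)\in\E[1/3]$, we may compute over $\OO$ in the basis
\eqref{eq:basis}. We have $h(t^a,t^b)=\prod_is(a_i+b_i)$, where
\[
 s(0)=3,\qquad s(1)=s(3)=0,\qquad s(2)=s(4)=2 .
\]
So $h(e_a,e_b)=0$ unless every entry of $a+b$ lies in $\{0,2,4\}$. Assume
this, and let $z$ be the number of zero entries. Then $|a|$ and $|b|$ have the
same parity, and $|a|+|b|\ge6-2z$. For even $|a|$,
\[
 \nu\bigl(h(e_a,e_b)\bigr)=\tfrac12(|a|+|b|)-4+2z\ge z-1 .
\]
For odd $|a|$ the valuation exceeds the middle expression by one. Hence
$h(e_a,e_b)\in\OO$, except when $|a|$ is even and $a+b=(2,2,2)$. In that case
$\bar\theta=-\theta$ gives
\[
 \theta h(e_a,e_b)=8(-1)^{|b|/2}\equiv(-1)^{|a|/2}\pmod\theta .
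\]
Therefore $\theta h(f,g)\bmod\theta$ is the coefficient of $m$ in the product
of $(\alpha,-A,B,-\beta)$ and $(\alpha',A',B',\beta')$. Now apply
\eqref{eq:products}.
\end{proof}

We regard $L$ as a real lattice by means of the trace form
$(f,g)=h(f,g)+h(g,f)$.

\begin{proposition}\label{prop:modular}
The Hermitian lattice $(L,h)$ is unimodular of rank $27$. With the trace form,
$L$ is even and $3$-modular, of dimension $54$ and determinant $3^{27}$. The
sublattice $3\E^X$ is an $A_2(9)^{27}$-frame.
\end{proposition}
\begin{proof}
By \eqref{eq:ABfacts}, the form in Lemma~\ref{lem:pairing} vanishes on
$U\times U$. Hence $h(L,L)\subset\E$.

The quotient $M/3\E^X$ is killed by $9$, so it is isomorphic to
$\bigoplus_a\OO e_a/3\OO t^a$. The summands are as follows.
\[
\begin{array}{c|rrrrrrr}
 |a|&0&1&2&3&4&5&6\\\hline
 \text{number of monomials}&1&3&6&7&6&3&1\\
 \text{length of }\OO e_a/3\OO t^a&4&3&3&2&2&1&1
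\end{array}
\]
Thus $[M:3\E^X]=3^{61}$ and $[L:3\E^X]=3^{61-7}=3^{54}$. The Hermitian Gram
determinant of $3\E^X$ is $9^{27}=3^{54}$, and passing to an overlattice
divides this determinant by the index. So $L$ is integral with Hermitian
determinant $1$, and it equals its Hermitian dual.

The inverse different of $\E$ is $\theta^{-1}\E$. The dual of $L$ for the
trace form is therefore $L^\#=\theta^{-1}L$. Multiplication by $\theta$ is a
similarity of multiplier $3$, so $L$ is $3$-modular, and
$\det L=[L^\#:L]=3^{27}$. It is even because $(f,f)=2h(f,f)\in2\Z$. Finally,
each coordinate line of $3\E^X$ is a hexagonal lattice of minimum $18$.
\end{proof}

\section{Elementary support bounds}\label{sec:support}
Every nonzero Eisenstein integer has absolute value at least one. Consequently,
if $\theta^{-k}f\in\E^X$ is nonzero modulo $\theta$ at $d$ points of $X$, then
\begin{equation}\label{eq:support}
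 h(f,f)\ge3^kd .
\end{equation}
We use the minimum distances of three ternary Reed--Muller codes \cite{KLP}: a
nonzero function $\F_3^3\to\F_3$ given by a polynomial of degree at most $1$,
$3$ or $5$ is nonzero at no fewer than $18$, $6$ or $2$ points, respectively.

\begin{lemma}\label{lem:N}
Every nonzero $f\in N$ satisfies $h(f,f)\ge6$.
\end{lemma}
\begin{proof}
Write $f=\sum c_at^a$ and let $k=\min_a\nu(c_a)$. Since $\rho(f)\ge-3$, we have
$k\ge-1$, and $\nu(c_a)=k$ forces $|a|\le2k+3$. So $\theta^{-k}f$ lies in
$\E^X$ and reduces to a nonzero function of degree at most $2k+3$. For
$k=-1,0,1$ the bound \eqref{eq:support} is $18/3$, $6$ and $3\cdot2$. For
$k\ge2$ it is at least $9$.
\end{proof}

For $0\ne w\in W$ put
\[
 \mu(w)=\min\{h(f,f):f\in M,\ [f]=w\}.
\]
Call a symmetric matrix over $\F_3$ \emph{good} if its quadratic form is
anisotropic on some two-dimensional subspace of $\F_3^3$. This property depends
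only on the congruence class of the matrix. A diagonal matrix with two equal
nonzero entries is good, since $x^2+y^2$ is anisotropic over $\F_3$. By
diagonalization, every nonsingular symmetric $3\times3$ matrix is good.

\begin{lemma}\label{lem:good}
If $A$ is good, then $\mu(0,A,B,\beta)\ge5$ for all $B$ and $\beta$.
\end{lemma}
\begin{proof}
Let $f=\sum c_at^a\in M$ have this class. Since the first coordinate of the
class is zero, the constant coefficient of $f$ has valuation at least $-1$. By
\eqref{eq:basis}, $\nu(c_a)\ge-1$ for $|a|=1,2$, and $\nu(c_a)\ge0$ for
$|a|\ge3$. Hence $\theta f\in\E^X$, and its reduction is a polynomial function
of degree two with quadratic part $A(x)$.

Partition $X$ into the three cosets of an anisotropic plane. On each coset,
completing the square turns the vanishing of this polynomial into an equation
$x^2+y^2=c$ over $\F_3$, which has at most four solutions. The reduction is
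therefore nonzero at no fewer than $27-12=15$ points. By \eqref{eq:support},
$h(f,f)\ge15/3=5$.
\end{proof}

\section{The Clifford action at three}\label{sec:clifford}
For a symmetric matrix $S$ over $\F_3$, consider the operators
\[
 (D_Sf)(p)=\omega^{-p^tSp}f(p),\qquad
 (\Phi f)(p)=\theta^{-3}\sum_{p'\in X}\omega^{p\cdot p'}f(p').
\]
They are unitary, have finite order, and preserve $\E[1/3]^X$.

\begin{lemma}[Change of frame]\label{lem:clifford}
The operators $D_S$ and $\Phi$ preserve $M$ and $N$. They act on $W$ by
\begin{align}
 D_S(\alpha,A,B,\beta)
 &=\bigl(\alpha,\ A+\alpha S,\ B+S\times A+\alpha\adj S,\notag\\
 &\qquad\beta+\tr(SB)+\tr(A\adj S)+\alpha\det S\bigr),\label{eq:DS}\\
 \Phi(\alpha,A,B,\beta)&=(-\beta,\ B,\ -A,\ \alpha).\label{eq:Phi}
\end{align}
Both maps preserve the function $\mu$.
\end{lemma}
\begin{proof}
The function $\omega^{-p^tSp}$ is a product of six factors $\omega^{-u}$, where
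$u=\varepsilon t_it_j$ with $i\le j$ and $\varepsilon\in\{0,\pm1\}$. Since $u$
takes values in $\{0,\pm1\}$,
\begin{equation}\label{eq:phase}
 \omega^{-u}=1-\tfrac12\theta u+\tfrac12\theta^2u^2 .
\end{equation}
Here $\rho(\theta u)\ge0$, and $-\frac12=1$ in $\F_3$. So
$\rho(\omega^{-u})\ge0$ and $\sigma(\omega^{-u})=1+z+\frac12z^2$, where
$z=\varepsilon x_ix_j$. It follows that $D_S$ does not decrease $\rho$, and that
it acts on $W$ as multiplication by
\[
 \prod_i(1+S_{ii}x_i^2)\prod_{i<j}\bigl(1+2S_{ij}x_ix_j+2S_{ij}^2x_i^2x_j^2\bigr).
\]
The parts of degrees $0$, $2$ and $4$ in this product are $1$, $S(x)$ and
$\frac12S(x)^2$. The coefficient of $m$ is
\[
 S_{11}S_{22}S_{33}+2\bigl(S_{11}S_{23}^2+S_{22}S_{13}^2+S_{33}S_{12}^2\bigr)
 +8S_{12}S_{13}S_{23},
\]
which equals $\det S$ in $\F_3$. The product is therefore
$(1,S,\adj S,\det S)$, and \eqref{eq:products} gives \eqref{eq:DS}.

The operator $\Phi$ is the tensor cube of a one-variable transform with factor
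$\theta^{-1}$. That transform acts by
\[
 1\longmapsto\theta t^2-\theta,\qquad
 t\longmapsto t,\qquad
 \theta t^2\longmapsto2+\theta^2t^2 .
\]
In each case the first term on the right has the same $\rho$ as the left side,
and any second term has larger $\rho$. So $\Phi$ does not decrease $\rho$. On
$W$ it acts in each variable by $1\mapsto x_i^2$, $x_i\mapsto x_i$,
$x_i^2\mapsto-1$. Explicitly, for $i\ne j$,
\begin{gather*}
 1\mapsto m,\qquad x_i^2\mapsto-\frac m{x_i^2},\qquad
 x_ix_j\mapsto\frac m{x_ix_j},\\
 m\mapsto-1,\qquad\frac m{x_i^2}\mapsto x_i^2,\qquad
 \frac m{x_ix_j}\mapsto-x_ix_j .
\end{gather*}
Since $2=-1$ in $\F_3$, this is \eqref{eq:Phi}.

Both operators have finite order and do not decrease $\rho$, so they map $M$
onto $M$ and $N$ onto $N$. Being unitary, they preserve $\mu$.
\end{proof}

These operators need not preserve $L$. The next proposition records some
operators that do. Identify $X$ with $\F_{27}$ by
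$p\mapsto y=\sum_jp_j\xi_j$, so that $Pp=(y_1,y_2,y_3)^t$.

\begin{proposition}[Frame symmetry]\label{prop:symmetry}
The lattice $L$ is preserved by multiplication by the characters of $X$, and by
the coordinate permutations $y\mapsto cy+d$ with $c\in\F_{27}^\times$ and
$d\in\F_{27}$. In particular, the stabilizer of the frame $3\E^X$ is doubly
transitive on its blocks.
\end{proposition}
\begin{proof}
Taking $u=t_i$ in \eqref{eq:phase} gives $\rho(\omega^{-t_i}-1)\ge1$. So
multiplication by a character preserves $M$ and is trivial on $W$. The
translations of $X$ are the conjugates of these operators by $\Phi$, so they
too preserve $M$ and are trivial on $W$.

The group $\mathrm{GL}_3(\F_3)$ is generated by sign changes and by the maps
$p_i\mapsto p_i+p_j$. These replace $t_i$ by $-t_i$ or by
\[
 t_i+t_j-\tfrac32\bigl(t_i^2t_j+t_it_j^2\bigr).
\]
The last term has $\rho=1$, whereas $\rho(t_i)=-1$. Hence
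$\mathrm{GL}_3(\F_3)$ preserves $M$ and acts on $W$ by linear substitution. The
generators fix $1$ and $m$.

We have $p^tA_\lambda p=\Tr(\lambda y^2)$, so the substitution $y\mapsto cy$
preserves the space of forms $A_\lambda(x)$. By \eqref{eq:products},
\eqref{eq:ABfacts} and a dimension count, the elements $B_\kappa^\vee$ make up
the annihilator of that space in degree four. They are therefore preserved as
well, and so is $U$.
\end{proof}

In coding terms, $3L/9\E^X$ is an affine-invariant Hermitian self-dual code of
length $27$ over the chain ring $\E/\theta^4\E$.

\section{The extremal minimum}\label{sec:minimum}
We first locate the short classes with first coordinate $1$.

\begin{proposition}[Short classes]\label{prop:short}
Let $w=(1,A,B,\beta)$, and put
\[
 C=B-\adj A,\qquad \gamma=\beta-\tr(AB)-\det A .
\]
Then $\mu(w)\ge5$, unless $\gamma=0$ and $C=vv^t$ for some $v\in\F_3^3$.
\end{proposition}
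\begin{proof}
We have $A\times A=2\adj A$ and $\tr(A\adj A)=3\det A=0$. So \eqref{eq:DS}
gives $D_{-A}w=(1,0,C,\gamma)$. For any symmetric $S$, it follows that
\[
 \Phi D_SD_{-A}w=\bigl(-\gamma-\tr(SC)-\det S,\ C+\adj S,\ -S,\ 1\bigr).
\]
By Lemmas~\ref{lem:good} and~\ref{lem:clifford}, it suffices to find $S$ such
that
\begin{equation}\label{eq:goal}
 \gamma+\tr(SC)+\det S=0\quad\text{and}\quad C+\adj S\text{ is good}.
\end{equation}

Let $g\in\mathrm{GL}_3(\F_3)$, so that $(\det g)^2=1$. If $S$ solves
\eqref{eq:goal} for $gCg^t$, then $g^tSg$ solves it for $C$, because
$\adj(g^tSg)=g^{-1}(\adj S)(g^{-1})^t$. We may therefore replace $C$ by any
congruent matrix. Since $\diag(-1,-1)$ is congruent to $\diag(1,1)$, we may
assume that $C$ is one of the diagonal matrices in the following table. All
matrices in the table are listed by their diagonals, and
$\adj\diag(s_1,s_2,s_3)=\diag(s_2s_3,s_1s_3,s_1s_2)$.
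\[
\begin{array}{l|c|c|c}
 C&\gamma&S&C+\adj S\\\hline
 (1,1,c),\ c\in\F_3&\text{any}&(-\gamma,0,0)&(1,1,c)\\
 (1,-1,0)&0&(1,1,0)&(1,-1,1)\\
 (1,-1,0)&\pm1&(\gamma,-\gamma,0)&(1,-1,-1)\\
 (c,0,0),\ c=\pm1&\pm1&(-c\gamma,-\gamma,0)&(c,0,c)\\
 (-1,0,0)&0&(1,1,1)&(0,1,1)\\
 (0,0,0)&\pm1&(-\gamma,1,1)&(1,-\gamma,-\gamma)
\end{array}
\]
In every row the equation in \eqref{eq:goal} holds, and the last matrix has two
equal nonzero entries. The only cases not listed have $\gamma=0$ and either
$C=0$ or $C=\diag(1,0,0)$. The matrices congruent to these two are exactly the
matrices $vv^t$.
\end{proof}

The exceptions do occur. The constant function $\theta^{-2}$ has class
$(1,0,0,0)$ and norm $3$. The function $\theta^{-2}+(1-t_2^2)(1-t_3^2)$ has
class $(1,0,\diag(1,0,0),0)$ and norm $(24+3\cdot4)/9=4$. By the fifth row of
the table, changing the sign of the matrix in this class raises $\mu$ to at
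least $5$. The choice of $U$ exploits this dependence on the sign.

\begin{proposition}\label{prop:minimum}
Every nonzero $f\in L$ satisfies $h(f,f)\ge5$.
\end{proposition}
\begin{proof}
Let $w=[f]=(\alpha,A_\lambda,B_\kappa,\alpha)$. If $w=0$, then $f\in N$ and
Lemma~\ref{lem:N} applies.

If $\alpha=0$ and $\lambda\ne0$, then $A_\lambda$ is nonsingular by
\eqref{eq:ABfacts}. It is therefore good, and Lemma~\ref{lem:good} gives
$\mu(w)\ge5$. If $\alpha=\lambda=0$ and $\kappa\ne0$, then
$\Phi w=(0,B_\kappa,0,0)$ with $B_\kappa$ nonsingular, and again
$\mu(w)=\mu(\Phi w)\ge5$.

In the remaining case we may replace $f$ by $-f$ if necessary and assume
$\alpha=1$. Suppose that $\mu(w)<5$. Proposition~\ref{prop:short} and
\eqref{eq:ABfacts} give
\[
 \lambda^{13}=1,\qquad B_\kappa-\adj A_\lambda=vv^t
\]
for some $v\in\F_3^3$. Multiply the second equation by $P$ on the left and by
$P^t=P^{-1}$ on the right, and compare the $(3,3)$ entries. By \eqref{eq:AB},
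\[
 -\lambda_1\lambda_2=y^2,\qquad\text{where } y=(Pv)_3\in\F_{27}.
\]
Since $\lambda_1\lambda_2\lambda=\lambda^{13}=1$, this says
$y^2=-\lambda^{-1}$. Then $y\ne0$, and
\[
 1=y^{26}=(-\lambda^{-1})^{13}=-1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the lattice $L$ of \eqref{eq:L}. By Proposition~\ref{prop:modular} it is
unimodular over $\E$, and its trace form is even and $3$-modular with the
stated dimension and determinant. By Proposition~\ref{prop:minimum}, every
nonzero vector has $(f,f)=2h(f,f)\ge10$. The bound \eqref{eq:bound} equals $10$
in dimension $54$, so $\min L=10$ and the Hermitian minimum is $5$. The
statement about the frame is Proposition~\ref{prop:symmetry}.
\end{proof}

\section{The kissing number and Elkies' lattice}\label{sec:elkies}
Extremality determines the theta series of $L$, and in particular the number of
minimal vectors.

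\begin{proposition}
The lattice $L$ has exactly $4{,}837{,}644$ vectors of norm $10$.
\end{proposition}
\begin{proof}
Put
\[
 \vartheta=\sum_{z\in\E}q^{z\bar z}=1+6q+6q^3+6q^4+O(q^7),\qquad
 \Delta=q\prod_{n\ge1}(1-q^n)^6(1-q^{3n})^6 .
\]
By \cite{Q95}, the series $\Theta_L=\sum_{f\in L}q^{h(f,f)}$ is a linear
combination of the forms $\vartheta^{27-6j}\Delta^j$ with $0\le j\le4$. Expand
$\vartheta^{-27}=\sum_{j\ge0}b_j(\Delta/\vartheta^6)^j$. Since
$\Theta_L=1+O(q^5)$, the coefficients of this combination are $b_0,\dots,b_4$,
and $\Theta_L=1-b_5q^5+O(q^6)$. Lagrange inversion gives
\[
 -b_5=\tfrac{27}5\,[q^4]\ \vartheta^2\,\frac{d\vartheta}{dq}\,(q/\Delta)^5,
\]
where $[q^4]$ denotes the coefficient of $q^4$. Here
\begin{align*}
 \vartheta^2\,\frac{d\vartheta}{dq}&=6+72q+234q^2+312q^3+1440q^4+\cdots,\\
 (q/\Delta)^5&=1+30q+495q^2+5920q^3+57165q^4+\cdots .
\end{align*}
The required coefficient is $895860$, so $-b_5=4837644$.
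\end{proof}

The center density of $L$ is $(5/2)^{27}3^{-27/2}$, which is not a packing
record. Elkies' lattice of dimension $54$ is three times as dense \cite{CS}.
Leterrier \cite{Leterrier} obtains the same density from the narrow
Mordell--Weil lattice of a curve $y^2=x^3+bx+t^{28}$ in characteristic $3$.
These lattices are denser than \eqref{eq:bound} allows, so they are not similar
to even $3$-modular lattices. An extraspecial group of order $3^7$ acts on the
corresponding elliptic surface, and this led us to look among the lattices
between $N$ and $M$. All of those are invariant under the extraspecial group
generated by the characters and translations of $X$. No property of
Mordell--Weil lattices is used in the proofs.

The construction depends on the rank being $3^3$. It does not decide the
existence of extremal $3$-modular lattices in dimensions $48$, $50$, $52$, $56$
or $58$, where the bound \eqref{eq:bound} is also $10$.

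\end{document}
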